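# A hit statistic for every board

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund used matrices over finite fields to find a statistic for the $q$-hit numbers of a Ferrers board. We give a statistic on full-rank matrices that produces the $q$-hit numbers of an arbitrary board. This solves a problem of Lewis and Morales, shows that these numbers are nonnegative, and implies Haglund's theorem. We also prove positivity in $q-1$ for a class of boards containing all permutation diagrams and their complements, and we determine exactly which permutation diagrams have $q$-hit numbers in $\mathbb N[q]$.

## 1. Introduction

A *board* is a set $B\subseteq[m]\times[n]$ with $m\le n$, and $\overline B$ is its complement. We call $B$ *Ferrers* if its rows are totally ordered by inclusion. Let $\mathfrak m_r(B)$ count the $m\times n$ matrices over $\mathbb F_q$ of rank $r$ supported on $B$. Put
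$$M_r(B)=\frac{\mathfrak m_r(B)}{(q-1)^r},\qquad [a]_q=\frac{q^a-1}{q-1},\qquad \gamma(n,r)=\prod_{i=0}^{r-1}(q^n-q^i).$$
Lewis and Morales [LM], following a suggestion of Remmel, define the *$q$-hit numbers* $H_k(B)$ by
$$P(B;t)=\sum_{k=0}^m H_k(B)t^k=q^{\binom m2}\sum_{r=0}^m M_r(B)\frac{[n-r]_q!}{[n-m]_q!}\prod_{i=0}^{r-1}(tq^{-i}-1).\tag{1}$$
Equivalently [LM, Prop. 3.5], they are the solution of the triangular system
$$\mathfrak m_r(B)=\gamma(n,r)\sum_{k=0}^m\frac{(q-1)^mH_k(B)}{\gamma(n,m)}\binom kr_q\qquad(0\le r\le m).\tag{2}$$
They satisfy the reciprocity law [LM, §3.2]
$$H_{m-k}(\overline B)=q^{kn-|B|}H_k(B).\tag{3}$$

### Previous results

For Ferrers boards the $H_k$ are, up to normalization, the $q$-hit numbers of Garsia and Remmel [GR]. Let $m=n$, and let column $j$ of $B$ consist of rows $1,\dots,c_j$, where $c_1\le\dots\le c_n$. Haglund's main theorem [Ha, Theorem 2 and (7)] states, in our notation, that
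$$H_k(B)=\sum_C q^{\operatorname{cross}(C,B)-n}.\tag{4}$$
Here $C$ runs over placements of $n$ nonattacking rooks with $k$ rooks on $B$. The statistic $\operatorname{cross}$ counts the cells that contain a rook, lie to the right of a rook, lie on $B$ above a rook, or lie below a rook that is off $B$. Dworkin [Dw] found another statistic. See [HR] for a combinatorial treatment and [CMP] for rectangular grids. All these results concern Ferrers boards, and Haglund's paper ends by asking for a theory for arbitrary boards.

For arbitrary boards, $H_k(B)$ need not be a polynomial in $q$ [St, LM]. The best results we know are the following.

* Lewis and Morales showed that $H_k(B)$ is congruent to the classical hit number modulo $q-1$, and that $(q-1)^m\sum_kH_k(B)$ is the number of matrices of rank $m$. They interpreted $H_0$ and $H_m$ as matrix counts. They asked for a partition of the matrices of rank $m$ that explains all the $H_k$, and they left open even the inequality $H_k(B)\ge0$ [LM, §6].
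* For the diagram $I_w=\{(i,w_j):i<j,\ w_i<w_j\}$ of a permutation, they proved that $M_r(\overline{I_w})$ and $H_k(\overline{I_w})$ are polynomials in $q$. They disproved the conjecture of [KLM] that $M_r(\overline{I_w})\in\mathbb N[q]$, and asked for which $w$ the $H_k(\overline{I_w})$ lie in $\mathbb N[q]$. Positivity in $q-1$ remained open.
* Chen and Selover [CS] proved that for every board the coefficient of $q-1$ in $H_k(B)$ modulo $(q-1)^2$ is nonnegative.

### New results

Let $V_i\subseteq\mathbb F_q^n$ be the space of vectors supported on row $i$ of $B$. Given a matrix $g$ of rank $m$ with rows $v_1,\dots,v_m$, perform the following step on the current rows for $i=1,\dots,m$.

> **Step $i$.** If $v_i\in V_i$, record a *hit* and change nothing.
>
> Otherwise record a *miss*. Call $v_j$, for $j\ge i$, a *keeper* if $v_j\notin V_i+\langle v_i,\dots,v_{j-1}\rangle$. Modulo $V_i$, each non-keeper $v_j$ with $j>i$ is a unique linear combination of the keepers above it. Let $\lambda_j$ be the coefficient of $v_i$ in this combination. Replace all these $v_j$ simultaneously by $v_j-\lambda_jv_i$.

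Let $\operatorname{hit}_B(g)$ be the number of hits. If $g$ is the matrix of a rook placement, no row ever changes, so $\operatorname{hit}_B(g)$ is the number of rooks on $B$.

**Theorem A.** *For every board $B$, every prime power $q$ and every $k$,*
$$(q-1)^mH_k(B)=\#\{g\in\mathbb F_q^{m\times n}:\ \operatorname{rank}g=m,\ \operatorname{hit}_B(g)=k\}.$$

Let $\nu(B)$ be the largest number of nonattacking rooks that fit on $B$.

**Theorem B.** *Let $B$ be any board.*

1. *$H_k(B)>0$ if $m-\nu(\overline B)\le k\le\nu(B)$, and $H_k(B)=0$ otherwise.*
2. *For each $k$ there are integers $a_0,a_1,a_2\ge0$, independent of $q$, such that $H_k(B)\equiv a_0+a_1(q-1)+a_2(q-1)^2 \pmod{(q-1)^3}$.*

Following [RS], call $B$ *percentage-avoiding* if, for some ordering of its rows and columns, its $0$–$1$ matrix has no submatrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

**Theorem C.** *If $B$ is percentage-avoiding, then all $H_k(B)$ and all $M_r(B)$ are polynomials in $q-1$ with nonnegative integer coefficients. This applies to permutation diagrams, skew shapes, and their complements.*

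The last theorem shows that $q-1$ cannot be replaced by $q$. View $B$ as a bipartite graph on its rows and columns, with the cells as edges. It is *chordal bipartite* if it has no induced cycle of length at least $6$.

**Theorem D.** *Suppose that $B$ or $\overline B$ is chordal bipartite. Then all $H_k(B)$ lie in $\mathbb N[q]$ if and only if $B$ is Ferrers. In particular, all $H_k(\overline{I_w})$ lie in $\mathbb N[q]$ if and only if $w$ avoids $3412$.*

Thus, among these boards, a formula of the shape (4) exists only in the Ferrers case.

## 2. Proof of Theorem A

We allow arbitrary subspaces $V_1,\dots,V_m$ of an $n$-dimensional space $V$. Let $\mathfrak m_r$ count the tuples in $V_1\times\dots\times V_m$ whose span has dimension $r$. Let $h$ be the number of hits of a uniformly random linearly independent $m$-tuple in $V$. By (2), it suffices to prove
$$\mathfrak m_r=\gamma(n,r)\,\mathbb E\binom hr_q.\tag{5}$$

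We may assume $m=n$. Indeed, put $V_{m+1}=\dots=V_n=0$ and extend the tuple at random to a basis. The added steps are misses, later vectors never affect earlier ones, and $\mathfrak m_r$ is unchanged.

Step 1 turns a basis $(v_1,\dots,v_n)$ into a basis $(v_1,v_2',\dots,v_n')$. Put $K=\langle v_2',\dots,v_n'\rangle$ and $d=\dim V_1$.

**Lemma 1.** *Step 1 is a hit if and only if $V_1\not\subseteq K$. The number of bases of $V$ that produce a given basis $(v_2',\dots,v_n')$ of a given hyperplane $K$ is*
$$(q-1)\,|V_1\cap K|\cdot\begin{cases}1&\text{if }V_1\not\subseteq K,\\ q^{n-1}&\text{if }V_1\subseteq K.\end{cases}$$

*Proof.* After a hit, $v_1\in V_1\setminus K$. In a miss, the keepers form a basis of $V/V_1$. So $V_1$ and the keepers other than $v_1$ span a hyperplane. This hyperplane contains every $v_j'$ and hence equals $K$. This proves the first assertion.

If $V_1\not\subseteq K$, the preimages correspond to the $(q-1)|V_1\cap K|$ vectors $v_1\in V_1\setminus K$.

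Suppose $V_1\subseteq K$. Every preimage has the form $v_1\notin K$, $v_j=v_j'+\lambda_jv_1$. For any basis of this form, projection onto $K$ along $v_1$ shows that $v_j$, for $j\ge2$, is a keeper exactly when $v_j'\notin V_1+\langle v_2',\dots,v_{j-1}'\rangle$. So the set $J$ of these indices is determined by the $v'_j$, and $|J|=n-1-d$.

Keepers are not changed, so a preimage must have $\lambda_j=0$ for $j\in J$. Conversely, if this holds, then $V_1$ and the $v_j$ with $j\in J$ span $K$, and Step 1 returns the given vectors. Hence there are $(q^n-q^{n-1})q^d$ preimages. ∎

We prove (5) by induction on $n$, the case $n=0$ being trivial. By Lemma 1, a hyperplane $K$ occurs with probability $q^{d-n}/[n]_q$ if $V_1\not\subseteq K$, and with probability $q^d/[n]_q$ otherwise. Given $K$, the basis $(v'_2,\dots,v'_n)$ is uniform. The remaining steps are the procedure in $K$ for the subspaces $V_j\cap K$.

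Let $h'$ be the number of hits in those steps. For $0\le s\le n-1$, induction gives
$$\mathbb E\Big[\binom{h'}s_q\,\Big|\,K\Big]=\frac{\#\{A\in V_2\times\dots\times V_n:\ \langle A\rangle\subseteq K,\ \dim\langle A\rangle=s\}}{\gamma(n-1,s)}.\tag{6}$$
After a miss $h=h'$. After a hit $\binom hr_q=\binom{h'}{r-1}_q+q^r\binom{h'}r_q$.

Fix a tuple $A$ with span $U$, and put $s=\dim U$ and $e=\dim(U\cap V_1)$. Of the $[n-s]_q$ hyperplanes containing $U$, exactly $[n-s-d+e]_q$ contain $V_1$. Therefore
$$\alpha:=\Pr(U\subseteq K,\ \text{hit})=\frac{q^{-s}(q^d-q^e)}{q^n-1},\qquad \beta:=\Pr(U\subseteq K,\ \text{miss})=\frac{q^{n-s+e}-q^d}{q^n-1}.$$
By (6), $A$ contributes to the right side of (5) only for $r=s+1$ and $r=s$. These contributions are
$$\frac{\gamma(n,s+1)}{\gamma(n-1,s)}\,\alpha=(q^n-1)q^s\alpha=q^d-q^e,$$
$$\frac{\gamma(n,s)}{\gamma(n-1,s)}\,(q^s\alpha+\beta)=\frac{q^n-1}{q^{n-s}-1}\cdot\frac{q^{n-s+e}-q^e}{q^n-1}=q^e.$$
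They equal $|V_1\setminus U|$ and $|V_1\cap U|$, which are the contributions of $A$ to $\mathfrak m_{s+1}$ and $\mathfrak m_s$. This proves (5) and Theorem A. ∎

## 3. A flag formula

Let $C_j\subseteq\mathbb F_q^m$ be the space of vectors supported on column $j$ of $B$.

**Proposition 2.** *For every board,*
$$P(B;t)=\sum_F\ \prod_{j=1}^n|C_j\cap F_j|\,\varepsilon_j.\tag{7}$$
*The sum is over chains $\mathbb F_q^m=F_0\supseteq F_1\supseteq\dots\supseteq F_n=0$ with $\dim F_{j-1}/F_j\le1$, and*
$$\varepsilon_j=\begin{cases}1&\text{if }F_j=F_{j-1},\\ t&\text{if }C_j\cap F_{j-1}\not\subseteq F_j\quad(\text{a hit}),\\ q^{n-j}&\text{otherwise.}\end{cases}$$

*Proof.* If $m=n$, transposition preserves $P$. Apply Theorem A to the transpose and iterate Lemma 1.

In general, let $\widehat B$ be $B$ regarded as a subset of $[n]\times[n]$. By (1),
$$P(\widehat B;t)=q^{\binom n2-\binom m2}[n-m]_q!\,P(B;t).\tag{8}$$
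Group the complete flags $\widehat F$ in the formula for $\widehat B$ according to the chain $F_j=\widehat F_j\cap\mathbb F_q^m$. Put $N=n-j+1$ and $N'=\dim F_{j-1}$, and suppose that $\widehat F_{j-1}$ has been chosen.

If $F_j=F_{j-1}$, there are $[N-N']_q$ choices of $\widehat F_j$, each with $\widehat\varepsilon_j=q^{N-1}$. Over these steps $N-N'$ takes the values $n-m,\dots,1$.

If $F_j\ne F_{j-1}$, there are $q^{N-N'}=q^{N-1}q^{-(N'-1)}$ choices, each with $\widehat\varepsilon_j=\varepsilon_j$. Over these steps $N'$ takes the values $m,\dots,1$.

The extra factors multiply to the factor in (8). ∎

Call $j$ a *drop* if $F_j\neq F_{j-1}$. Once the set of drops is fixed, a chain is just a complete flag in $\mathbb F_q^m$.

**Haglund's theorem as a consequence.** Take $B$ as in (4), and obtain $B_r$ by deleting row $r$ and column $1$. There are $q^{n-r}$ hyperplanes $F_1$ that contain the unit vectors $e_1,\dots,e_{r-1}$ but not $e_r$. For each of them, the spaces $C_j\cap F_1$ with $j\ge 2$ are nested, and their dimensions are the column heights of $B_r$. Since $B_r=B_1$ for $r\le c_1$, formula (7) gives
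$$P(B;t)=q^{n-1}\Big(t\,[c_1]_q\,P(B_1;t)+\sum_{r>c_1}q^{c_1+n-r}P(B_r;t)\Big).$$
The generating function of the right side of (4) obeys the same recurrence. A rook at $(r,1)$ crosses $n-1$ other cells in its row. It crosses $r-1$ other cells in its column if $r\le c_1$, and $c_1+n-r$ otherwise. So (4) follows.

### Proof of Theorem B(1)

By (2), the largest $k$ with $H_k(B)\neq0$ is the largest rank of a matrix supported on $B$, which is $\nu(B)$. By (3), the smallest such $k$ is $m-\nu(\overline B)$. By (7) and (8), it remains to show, for $m=n$, that the numbers of hits of complete flags form an interval.

Any two flags are joined by a sequence of changes of a single subspace. Changing $F_j$ affects only steps $j$ and $j+1$. In the plane $F_{j-1}/F_{j+1}$, let $L,U,U'$ be the images of $F_j$, $C_j\cap F_{j-1}$ and $C_{j+1}\cap F_{j-1}$. Step $j$ is a hit exactly when $U\not\subseteq L$, and step $j+1$ exactly when $L\subseteq U'$.

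If a line $L_0$ gives no hit and a line $L_2$ gives two, then $U=L_0$ and $U'=L_2$. A third line exists, and it gives exactly one hit. So no value is skipped. ∎

### Proof of Theorem B(2)

We count torus orbits, as is done for matrices in [LLMPSZ, CS]. Put $x=q-1$ and fix the set of drops in (7).

The diagonal matrices preserving a flag form a unital algebra. This algebra consists of the diagonal matrices that are constant on the blocks of some partition of $[m]$. The flag is specified by assigning the drops to the blocks and choosing in each block an *indecomposable* flag, meaning one preserved only by scalar diagonal matrices. Whether a drop is a hit is decided inside its block.

If there are $b$ blocks, the orbit of the flag under the diagonal torus has size $x^{m-b}$, and the summand in (7) is constant on the orbit. So modulo $x^3$ only partitions with $m-b\le2$ matter.

In a block of size two, the $x$ indecomposable flags form one orbit. Thus partitions with all blocks of size at most two contribute terms $t^k(1+x)^ax^{m-b}$ with $a\ge0$, and the list of these terms is independent of $q$.

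There remains one block of size three, all other blocks being singletons. Fix the block and the assignment of drops. Write the flag in the block as $\langle y\rangle\subset\ker\eta$, where $y_1\eta_1+y_2\eta_2+y_3\eta_3=0$. It is decomposable exactly when two of the $y_i$ vanish, or two of the $\eta_i$ vanish, or $y_i=\eta_i=0$ for some $i$. By the equation, this means that at least two of the six coordinates vanish.

So the indecomposable flags fall into seven classes. Six *special* classes have exactly one zero coordinate, and each has $x^2$ elements. The *generic* class has $x^2(q-2)\equiv-x^2$ elements. All orbits have size $x^2$, so the powers of $q$ in (7) may be replaced by $1$.

On indecomposable flags, the status of each drop depends on the vanishing of at most one coordinate. Indeed, let $C$ be the part of the relevant column space in the block. The status is constant except in these cases:

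* first drop, $C=\langle e_i\rangle$: a hit if and only if $\eta_i\ne0$;
* second drop, $C=\langle e_i\rangle$: a hit if and only if $\eta_i=0$;
* second drop, $C$ the coordinate plane omitting $e_i$: a hit if and only if $y_i\ne0$;
* third drop, $C$ the coordinate plane omitting $e_i$: a hit if and only if $y_i=0$.

Hence at least three special classes have the same hits as the generic class, and they outweigh its contribution $-x^2$. ∎

## 4. Proof of Theorem C

The next lemma combines two known ideas: the relation between percentage-avoiding diagrams and reduced words [RS, LZ], and Deodhar's decomposition [De]. We include a proof.

**Lemma 3.** *Let $B$ be percentage-avoiding. Fix $r\le m$ and integers $\delta_{ij}$. The number of partial flags $G_1\subset\dots\subset G_r\subseteq\mathbb F_q^m$ with $\dim G_i=i$ and $\dim(G_i\cap C_j)=\delta_{ij}$ for all $i,j$ is a polynomial in $\mathbb N[q-1]$.*

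*Proof.* Order the rows and columns so that the pattern is avoided, and put $S_j=\{i:(i,j)\in B\}$.

*A reduced word.* Start from the word $u_0=12\cdots m$. For $j=1,\dots,n$, move the letters of $S_j$ to the front by adjacent swaps, keeping the order within $S_j$ and within its complement.

Suppose a swap at stage $j'$ moves $i$ ahead of a larger letter $i'$. Then $i'$ was moved ahead of $i$ at a stage $j<j'$. So $(i,j'),(i',j)\in B$ and $(i,j),(i',j')\notin B$, which is excluded. Thus every swap reverses an increasing pair.

Continue with such swaps until the word is decreasing. We obtain words $u_0,\dots,u_\ell$ with $\ell=\binom m2$, and every $S_j$ is the set of letters of a prefix of one of them. Let swap number $s$ be in positions $p_s,p_s+1$.

*Relative position.* Put $G_{r+1}=\mathbb F_q^m$. The *position* of $G$ relative to a complete flag $0=E_0\subset\dots\subset E_m$ is the word $\pi$ with
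$$\pi(p)=\min\{i:\ G_i\cap E_p\not\subseteq E_{p-1}\}.$$
It determines all the numbers $\dim(G_i\cap E_p)$. For fixed $E$, the flags $G$ in a given position form a Schubert cell, of size $q^{\operatorname{inv}\pi}$.

Fix $G$ and $E$, and consider the $q$ flags that differ from $E$ exactly in $E_p$. Let $\pi'$ be $\pi$ with entries $p,p+1$ exchanged. Then:

* if $\pi(p)\le\pi(p+1)$, all $q$ flags give position $\pi'$;
* if $\pi(p)>\pi(p+1)$, one gives $\pi'$ and $q-1$ give $\pi$.

To see this, consider the filtration that $G$ induces on the plane $E_{p+1}/E_{p-1}$. If it contains no line, the two entries are always equal. Otherwise it contains a unique line, and the smaller entry comes first exactly when $E_p/E_{p-1}$ is that line.

*Double counting.* A *gallery* is a sequence of complete flags $E^0,\dots,E^\ell$ in which $E^s$ differs from $E^{s-1}$ exactly in dimension $p_s$. There are $[m]_q!\,q^\ell$ galleries.

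Apply the rule above to the complete flag $G=E^0$. Its position relative to $E^s$ is $u_s$, and $E^{s-1}$ is determined by $E^0$ and $E^s$. So a gallery is determined by the opposite flags $E^0,E^\ell$. Since $GL_m(\mathbb F_q)$ is transitive on pairs of opposite flags, it is transitive on galleries.

Now count pairs consisting of a partial flag $G$ and a gallery, with prescribed positions $\pi_0,\dots,\pi_\ell$. By transitivity, the number of such $G$ for any one gallery is
$$q^{\operatorname{inv}\pi_0-\ell}\prod_{s=1}^{\ell}n_s,$$
where $n_s\in\{0,1,q-1,q\}$ is read off from $\pi_{s-1},\pi_s$ by the rule. If nonzero, this is $q^a(q-1)^b$ with $a,b$ independent of $q$. It is an integer for $q=2$, so $a\ge0$.

Finally, take the gallery of coordinate flags given by $u_0,\dots,u_\ell$. Every $C_j$ occurs in it. So the set in the lemma is a disjoint union of the sets just counted, indexed independently of $q$. ∎

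In (7), fix the drops and the dimensions of the intersections of the flag with all the $C_j$. The summand is then a fixed monomial $t^kq^a$ with $a\ge0$. Lemma 3 with $r=m$ gives $H_k(B)\in\mathbb N[q-1]$.

For $M_r$, group the matrices of rank $r$ supported on $B$ by the chain $0=U_0\subseteq\dots\subseteq U_n$, where $U_j$ is the span of the first $j$ columns. If $U_j=U_{j-1}$, column $j$ can be chosen in $|C_j\cap U_{j-1}|$ ways. At each of the $r$ jumps it can be chosen in $(q-1)|C_j\cap U_{j-1}|$ ways if $C_j\cap U_j\not\subseteq U_{j-1}$, and in no way otherwise. Hence
$$M_r(B)=\sum_U\prod_{j=1}^n|C_j\cap U_{j-1}|,$$
summed over the chains that satisfy this condition at every jump. Fixing the jumps and applying Lemma 3 gives $M_r(B)\in\mathbb N[q-1]$.

Permutation diagrams and skew shapes (in English notation) satisfy
$$(i,a),(j,b)\in B,\quad i<j,\quad a<b\quad\Longrightarrow\quad(i,b)\in B.\tag{9}$$
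For $I_w$ this holds because $w_i<a<b$ and $i<j<w^{-1}(b)$. A board satisfying (9) avoids $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$. So its complement is percentage-avoiding, and reversing the rows shows that the board itself is too. ∎

## 5. Proof of Theorem D

If $B$ is Ferrers, the $C_j$ belong to one flag. For fixed drops, the summand in (7) is then constant on Schubert cells, so $H_k(B)\in\mathbb N[q]$. Complements of Ferrers boards are Ferrers. By (3), the first assertion of the theorem therefore reduces to the following.

**Proposition 4.** *If $B$ is chordal bipartite and not Ferrers, then the lowest nonzero coefficient of some $H_k(B)$ is negative.*

### Graph preliminaries

For an edge $e=uv$, let $B\setminus e$ be $B$ without that edge, and let $B/e$ be $B$ without the vertices $u,v$. Let $N(e)$ be the set of vertices other than $u,v$ that are adjacent to $u$ or $v$, and put $s(e)=|N(e)|$.

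The edge $e$ is *bisimplicial* if every neighbor of $u$ is adjacent to every neighbor of $v$. Two edges are *separated* if they are disjoint and no edge joins them. A board is Ferrers exactly when it has no separated pair.

If $B$ is chordal bipartite and $e$ is bisimplicial, then $B/e$ and $B\setminus e$ are chordal bipartite. For the latter, a new induced cycle of length at least $6$ would contain $u$ and $v$, and their four neighbors on it would form a $4$-cycle.

The next lemma is essentially due to Golumbic and Goss [GG].

**Lemma 5.** *A chordal bipartite graph with an edge has a bisimplicial edge. An edge that is separated from some edge is separated from a bisimplicial edge.*

*Proof.* Induct on the number of vertices. In a Ferrers board, the edge from a nonisolated vertex to a neighbor of least degree is bisimplicial.

Now let $e$ be separated from some edge. Choose a maximal connected vertex set $A\supseteq e$ such that deleting $A$ and all its neighbors leaves an edge. Let $D$ be a component of what is left that contains an edge. Let $S$ be the set of vertices outside $D$ with a neighbor in $D$. Every vertex of $S$ lies outside $A$ and has a neighbor in $A$.

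By maximality, each $y\in S$ is adjacent to an end of every edge of $D$. Hence $y$ is adjacent to every vertex of $D$ on the opposite side of the bipartition. Also, any $y,y'\in S$ on opposite sides are adjacent. Otherwise an edge of $D$ and a shortest $y$–$y'$ path through $A$ would give an induced cycle of length at least $6$.

So a bisimplicial edge of $D$, which exists by induction, is bisimplicial in $B$. It is separated from $e$. ∎

A *cut* is a vertex set whose removal leaves at least two components containing edges. Let $\kappa(B)$ be the least size of a cut, with $\kappa(B)=\infty$ for Ferrers boards. If $e$ is separated from an edge, then $N(e)$ is a cut, so $s(e)\ge\kappa(B)$.

**Lemma 6.** *Let $e=uv$ be bisimplicial. Then $\kappa(B\setminus e)\ge\kappa(B)$ and $\kappa(B/e)\ge\kappa(B)-1$. If $\kappa(B\setminus e)>\kappa(B)$, then $s(e)\le\kappa(B)$.*

*Proof.* Let a cut of $B\setminus e$ leave components $D_1,D_2$ containing edges. If $e$ joined them, the neighbors of $u$ and $v$ in their own components would be adjacent, which is impossible. So it is a cut of $B$.

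Let a cut $S$ of $B/e$ leave such components $D_1,D_2$. If neither $S\cup\{u\}$ nor $S\cup\{v\}$ is a cut of $B$, then $u$ has a neighbor in $D_1$ and $v$ has one in $D_2$. This is impossible for the same reason.

Finally, a cut $S$ of $B$ fails to be a cut of $B\setminus e$ only if $e$ is a whole component of $B-S$. In that case $N(e)\subseteq S$. ∎

### A generating function

From now on all boards are chordal bipartite. If $e$ is bisimplicial, Gaussian elimination at a nonzero entry in cell $e$ stays inside $B$. As in [LM, §5], this gives
$$\mathfrak m_r(B)=\mathfrak m_r(B\setminus e)+(q-1)q^{s(e)}\mathfrak m_{r-1}(B/e).$$
So the $M_r$ and $H_k$ are polynomials, and we may treat $q$ as a variable. Define
$$Z_B(z)=\sum_r\mathfrak m_r(B)\prod_{i=0}^{r-1}\frac1{1+zq^{-i}},\qquad R(B,e;z)=\frac{Z_{B/e}(z/q)}{(1+z)Z_{B\setminus e}(z)}.$$
The function $Z_B$ is nonzero, since $Z_B(\infty)=1$. The recurrence becomes
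$$Z_B/Z_{B\setminus e}=1-(1-q)q^{s(e)}R(B,e;z).\tag{10}$$

**Lemma 7.** *If $e$ is bisimplicial and separated from no edge, then*
$$\frac{Z_B}{Z_{B\setminus e}}=\frac{z+q^{s(e)+1}}{z+q^{s(e)}},\qquad\text{so that}\qquad R(B,e;z)=\frac1{z+q^{s(e)}}.$$

*Proof.* Append $c\ge m$ full columns to $B$ and put $X=q^c$. The number of matrices of rank $m$ supported on the enlarged board is
$$\sum_r\mathfrak m_r(B)X^r\prod_{i=0}^{m-r-1}(X-q^i)=Z_B(-q^{m-1}/X)\prod_{i=0}^{m-1}(X-q^i).$$
Let $e$ lie in row $u$, with $a$ other cells in its column and $b$ other cells in its row. By hypothesis, $a$ other rows of $B$ contain row $u$. The remaining $p=m-1-a$ rows are contained in row $u$ of $B\setminus e$.

Fill those $p$ rows first. Row $u$ can then be filled in $q^{b+1}X-q^p$ ways for $B$, and in $q^bX-q^p$ ways for $B\setminus e$.

The number of ways to fill the last $a$ rows does not depend on these choices. Indeed, the first $p+1$ vectors are independent and lie in the space $W$ allowed in row $u$ of the enlarged $B$. The group $GL(W)$, fixing the other coordinate vectors, is transitive on such tuples and preserves the spaces allowed in the last $a$ rows.

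So the ratio of the two counts is $(q^{b+1}X-q^p)/(q^bX-q^p)$. This holds for all $q$ and $c$, hence identically. Put $X=-q^{m-1}/z$. ∎

Removing corners one at a time shows that a $k\times n$ rectangle has $Z=\prod_{i=0}^{k-1}(z+q^{n+i})/(z+q^i)$. This rectangle has $\mathfrak m_r=\gamma(n,r)\binom kr_q$. So (2) gives
$$q^{\binom m2}\frac{[n]_q!}{[n-m]_q!}\,Z_B(z)=\sum_kH_k(B)\prod_{i=0}^{k-1}\frac{z+q^{n+i}}{z+q^i}.\tag{11}$$

We will substitute $z=\zeta q^d$ and expand in powers of $q$ over the field $\mathbb Q(\zeta)$. Put $y=1/(1+\zeta)$, and write $\succeq$ for coefficientwise comparison of power series in $y$. The following use of ratios and Pringsheim's theorem is modeled on arguments for independence polynomials [SS].

**Lemma 8.** *Let $e$ be bisimplicial and let $d\le\kappa(B)$ be an integer. Then $q^dR(B,e;\zeta q^d)$ is regular at $q=0$. Its value $\rho_d(B,e)$ there is a rational function of $y$ with Taylor series in $y\mathbb N[[y]]$. If $s(e)\ge d$, then $\rho_d(B,e)\succeq y$.*

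*Proof.* Induct on the number of edges. If $e$ is separated from no edge, Lemma 7 gives the values $0$, $y$ and $y/(1-y)$ for $s(e)<d$, $s(e)=d$ and $s(e)>d$, respectively.

Otherwise let $f$ be a bisimplicial edge separated from $e$. Then $s(f)\ge d$. The edge $f$ stays bisimplicial in $B\setminus e$ and $B/e$, and $e$ stays bisimplicial in $B\setminus f$, with unchanged values of $s$. By (10),
$$R(B,e;z)=R(B\setminus f,e;z)\,\frac{1-(1-q)q^{s(f)}R(B/e,f;z/q)}{1-(1-q)q^{s(f)}R(B\setminus e,f;z)}.$$
By Lemma 6, induction applies to $B\setminus e$ and $B\setminus f$ with parameter $d$, and to $B/e$ with parameter $d-1$. Since $s(f)>d-1$, the numerator of the fraction equals $1$ at $q=0$. Hence
$$\rho_d(B,e)=\begin{cases}\rho_d(B\setminus f,e)&\text{if }s(f)>d,\\[4pt] \dfrac{\rho_d(B\setminus f,e)}{1-\rho_d(B\setminus e,f)}&\text{if }s(f)=d.\end{cases}\tag{12}$$
All the assertions follow. ∎

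### Proof of Proposition 4

Put $d=\kappa(B)<\infty$. Let $\phi$ be the lowest nonzero coefficient in the $q$-expansion of $Z_B(\zeta q^d)$.

Suppose that every nonzero $H_k(B)$ has a positive lowest coefficient. Each factor $\zeta q^d+q^j$ has lowest coefficient $1$, $1+\zeta$ or $\zeta$. So (11) shows that $\phi(\zeta)>0$ for every real $\zeta>0$. We now show that $\phi$ has a positive zero.

Delete bisimplicial edges for as long as this can be done without increasing $\kappa$. We reach a board $B'$ with $\kappa(B')=d$. By Lemma 5, applied twice, $B'$ has two separated bisimplicial edges $e,f$. Separation gives $s(e),s(f)\ge d$, and Lemma 6 gives equality. By (12) and Lemma 8,
$$\rho_d(B',e)\succeq\frac y{1-y}.$$

Now delete $e$, and continue deleting bisimplicial edges until none remain. Every board in the whole sequence has $\kappa\ge d$, and $Z_B$ is the product of the successive ratios (10). The lowest coefficient of such a ratio is as follows.

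* If $s>d$, it is $1$.
* If $s=d$, it is $1-\rho_d$.
* If $s<d$, the edge is separated from no edge, and Lemma 7 gives $1$ or $1+\zeta=1/y$.

Therefore, for some $c\ge0$ and some $\rho^{(i)}\in y\mathbb N[[y]]$, one of which is $\rho_d(B',e)$,
$$\frac1\phi=y^c\prod_i\frac1{1-\rho^{(i)}}\ \succeq\ y^c\,\frac{1-y}{1-2y}.$$
This rational function has nonnegative Taylor coefficients and radius of convergence $y_0\in(0,\tfrac12]$. By Pringsheim's theorem it has a pole at $y_0$. So $\phi$ vanishes at $\zeta=1/y_0-1\ge1$, a contradiction. ∎

### Permutation diagrams

A board satisfying (9) is chordal bipartite. In an induced cycle, let $j$ be the bottom row, let $a<b$ be its two columns, and let $i$ be the other row adjacent to $a$. Then $(i,b)\in B$ by (9), so the cycle has length $4$.

Also by (9), a separated pair in $I_w$ has the form $(i,b),(j,a)$ with $i<j$ and $a<b$. The conditions $(i,a),(j,b)\notin I_w$ then give
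$$i<w^{-1}(b)<j<w^{-1}(a),\qquad w_j<a<w_i<b.$$
This is an occurrence of $3412$, and conversely every occurrence gives such a pair. So $I_w$ is Ferrers exactly when $w$ avoids $3412$. This completes the proof of Theorem D. ∎
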